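\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Sharp Diameter Bounds for Planar and Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Adding up $1/d(v)$ over the vertices of a graph gives its \emph{inverse degree} $r$. We find the exact minimum of $r$ over planar graphs of each diameter $D\ge2$; it is $\frac25D+\frac7{10}$ unless $D\in\{2,3,5\}$. The same bound holds for all graphs with no subdivision of $K_5$, and it holds on every surface with a loss linear in the genus. The proof is by discharging and uses no computer. We introduce the method by first proving three simpler tight bounds that involve the number of vertices. Finally, we show that the supremum of $D/r$ over connected $K_h$-minor-free graphs is $(2+o(1))\log h/\log\log h$, and we determine the sharp constant in the Erd\H{o}s--Pach--Spencer bound for general graphs.
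\end{abstract}

\section{Introduction}

This paper is about how large the diameter of a sparse graph can be when its inverse degree is given. Throughout, $G=(V,E)$ is a connected simple graph with $n\ge2$ vertices and $m$ edges. Its \emph{diameter} is $D=\max_{u,v\in V}\mathrm{dist}(u,v)$, and its \emph{inverse degree} is $r=\sum_{v\in V}1/d(v)$.

The question goes back to a conjecture of the program Graffiti~\cite{Fajtlowicz}, that $r$ bounds the mean distance from above. Erd\H{o}s, Pach \& Spencer~\cite{EPS} refuted it and showed that $D=O(r\log n/\log\log n)$, which is the right order of magnitude. Dankelmann, Swart \& van den Berg~\cite{DSB} sharpened this to $D<(3r+2+o(1))\log n/\log\log n$. Mukwembi~\cite{Mukwembi} conjectured linear bounds for graphs of maximum degree four and for planar graphs. The first conjecture was proved by Chen \& Fujita~\cite{CF}. The second was disproved by Fulek, Mori\'c \& Pritchard~\cite{FMP}, who showed with computer assistance that planar graphs have $D<\frac52r$, and that this is tight up to an additive constant. They also stated, without a full proof, that $r\ge\frac25D+\frac{37}{60}$ for planar graphs, and they suggested studying graphs with an excluded clique minor.

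We determine the exact bound for every diameter, and we prove it for a larger class of graphs. Let $g=g(G)$ be $0$ if $G$ contains no subdivision of $K_5$, and let it be the Euler genus of $G$ otherwise. Thus $g=0$ for planar graphs and for $K_5$-minor-free graphs. Put $\varepsilon_2=\frac1{12}$, $\varepsilon_3=\varepsilon_5=\frac1{30}$, and $\varepsilon_D=0$ for all other $D$.

\begin{theorem}\label{thm:main}
Every connected graph with $D\ge2$ satisfies
\[
r\ \ge\ \frac25D+\frac7{10}-\varepsilon_D-\frac g5 .
\]
For every $D\ge2$, equality holds for some planar graph of diameter $D$.
\end{theorem}

A loss linear in $g$ cannot be avoided, and the ratio $\frac52$ already fails for $K_6$-minor-free graphs (see Section~\ref{sec:initial}). For large excluded cliques we find the ratio asymptotically. The same argument replaces the coefficient $3$ of~\cite{DSB} by the best possible one.

\begin{theorem}\label{thm:minor}
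Connected $K_h$-minor-free graphs satisfy $D\le(2+o(1))\,r\log h/\log\log h$ as $h\to\infty$. All connected graphs satisfy $D\le(2+o(1))\,r\log n/\log\log n$ as $n\to\infty$. In neither bound can $2$ be replaced by a smaller constant.
\end{theorem}

The proof in~\cite{FMP} arranges a minimal counterexample in levels and shrinks it by surgery. From it we borrow the levels, the use of Euler's bound between levels of size at most two, and the idea of joining the two vertices of such a level. In place of surgery we write $1/d$ as a linear function of $d$ plus a nonnegative remainder. The linear part is controlled by counting edges, and the remainders pay for the places where that count falls short. In Section~\ref{sec:initial} this quickly improves $D<\frac52r$ by a term linear in $|n-2D|$. Section~\ref{sec:exact} refines the accounting to prove Theorem~\ref{thm:main}, and Section~\ref{sec:minor} proves Theorem~\ref{thm:minor}.

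\section{Initial Bounds from Discharging}\label{sec:initial}

We start with bounds that depend on $n$ as well as on $D$.

\begin{theorem}\label{thm:aux}
Every connected graph with $D\ge2$ satisfies
\[
r+\frac g5\ >\ \max\Bigl\{\frac{4D-n}{6},\ \frac{14D-n}{30},\ \frac{2D+n}{10}\Bigr\}.
\]
Whenever $2\le D<n<3D$, some planar graph with $n$ vertices and diameter $D$ attains this bound up to an absolute additive constant.
\end{theorem}

The proof comes at the end of the section. The theorem already strengthens the inequality $D<\frac52r$ of~\cite{FMP}.

\begin{corollary}
Every connected graph with $D\ge2$ has $D<\frac52r+\frac12g-\frac1{12}|n-2D|$.
\end{corollary}
\begin{proof}
The last two terms of the maximum are $\frac25D+\frac{2D-n}{30}$ and $\frac25D+\frac{n-2D}{10}$.
\end{proof}

\subsection{Examples}

Given positive integers $n_0,\dots,n_D$ with $n_0=n_D=1$, take disjoint cliques of these sizes, called levels, and join consecutive levels completely. Call the result $Q(n_0,\dots,n_D)$. The unions of two consecutive levels form a path decomposition, so this graph has no $K_h$ minor if $n_i+n_{i+1}<h$ for all $i$.

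When all $n_i\le3$, we obtain a graph $P(n_0,\dots,n_D)$ from it as follows. Delete one edge between any two consecutive levels of sizes $2$ and $3$ (in either order), and a perfect matching between any two consecutive levels of size $3$. Two consecutive levels now induce $K_2$, $K_3$, $K_4$, $K_5$ minus an edge, or the octahedron. Each of these has a plane drawing in which the levels of size $3$ bound faces. Gluing the drawings along vertices, edges and facial triangles shows that $P(n_0,\dots,n_D)$ is planar. (Runs of $2$s and of $3$s give the graphs $L_n$ and $T_n$ of~\cite{FMP}.) In both families every vertex has a neighbour in each adjacent level, so the diameter is $D$.

\medskip\noindent\textbf{Tightness of Theorem~\ref{thm:main}.}
The graphs $P(1,3,1)$, $P(1,3,3,1)$ and $P(1,3,1,1,3,1)$ have inverse degrees $\frac{17}{12}$, $\frac{28}{15}$ and $\frac83$, as required for $D=2,3,5$. For $D=4$ take $P(1,3,2,3,1)$ with the two deleted edges disjoint; then $r=\frac{23}{10}$. For $D\ge6$ take $P(1,3,2,\dots,2,3,1)$, which has
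\[
r=2\Bigl(\frac13+\frac{13}{20}+\frac{11}{30}\Bigr)+\frac25(D-5)=\frac25D+\frac7{10}.
\]

\noindent\textbf{Tightness of Theorem~\ref{thm:aux}.}
Inside a run of levels of size $1$, $2$ or $3$, each level contributes $\frac12$, $\frac25$ or $\frac12$ to $r$, respectively. Inside a repetition of the pattern $1,1,2,2$, each period contributes $\frac53$.

If $2D\le n<3D$, take $P(1,2,\dots,2,3,\dots,3,1)$ with $n-2D$ threes. Then $r=\frac{2D+n}{10}+O(1)$. If $D<n<2D$, use $n-D-1$ twos and $2D-n$ ones for $n_1,\dots,n_{D-1}$. Arrange them as the largest possible number of periods $1,1,2,2$, followed by the leftover entries in increasing order. Up to $O(1)$, the inverse degree is
\[
\frac56(n-D)+\frac12(3D-2n)=\frac{4D-n}6
\quad\text{or}\quad
\frac56(2D-n)+\frac25(2n-3D)=\frac{14D-n}{30},
\]
according as $n\le\frac32D$ or $n\ge\frac32D$.

\medskip\noindent\textbf{Limits of the ratio $\frac52$.}
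The triples $\{i,i+1,i+3\}$ and $\{i,i+2,i+3\}$ modulo $7$ are the faces of an embedding of $K_7$ in the torus. Deleting vertex $6$ and putting new vertices in the faces $013$ and $245$ embeds $Q(1,3,3,1)$. Join $p$ copies of this graph in a row by single edges, forming $Q(1,3,3,1,1,3,3,1,\dots)$. Then $g\le2p$, $D=4p-1$, and $r=\frac32p+\frac16=\frac25D-\frac p{10}+\frac{17}{30}$. Hence the coefficient of $g$ in Theorem~\ref{thm:main} cannot be lowered below $\frac1{20}$.

Also, the graph $Q(1,2,3,2,1,2,3,2,\dots,1)$ with $p$ periods has no $K_6$ minor. It has $D=4p$ and $r=\frac{31}{20}p+O(1)$, so $D/r\to\frac{80}{31}>\frac52$.

\subsection{Levels and Segments}

Let $D\ge2$ and fix vertices $s,t$ at distance $D$. A \emph{level decomposition} is a partition $V_0,\dots,V_D$ of $V$ such that $V_0=\{s\}$, $V_D=\{t\}$, and every edge lies within a level or joins consecutive levels. To get one, sort the vertices by distance from $s$ and then move all vertices of the last level other than $t$ back by one level. In any level decomposition, a shortest $s$-$t$ path visits the levels once each and in order, so no level is empty.

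Fix a level decomposition with \emph{as many levels of size $1$ as possible}. This choice is symmetric in $s$ and $t$. Write $n_i=|V_i|$, and let $G_{[i,j]}$ be the subgraph induced by $V_i\cup\dots\cup V_j$.

A vertex that is alone in its level is a \emph{joint}. If $V_i$ and $V_j$ are successive levels of size $1$, then $S=G_{[i,j]}$ is a \emph{segment}, of \emph{length} $j-i$. Its two joints are its \emph{ends}, and its other vertices and levels are \emph{interior}. The \emph{width} of an end is its number of neighbours in $S$. A segment of length $1$ is a single edge, which we call a \emph{link}. The other segments are \emph{proper}, and the \emph{type} of a proper segment is $(n_{i+1},\dots,n_{j-1})$. Segments are connected, and $G$ consists of its segments glued in a row at cut vertices.

We use two known results.

\begin{fact}[Mader~\cite{Mader}]\label{fact:mader}
A graph on $k\ge3$ vertices with no subdivision of $K_5$ has at most $3k-6$ edges.
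\end{fact}

\begin{fact}[\cite{SB}; see also~\cite{MT}]\label{fact:genus}
The Euler genus of a connected graph is the sum of the Euler genera of its blocks.
\end{fact}

If $G$ has no subdivision of $K_5$, put $g_S=0$ for every segment $S$. Otherwise let $g_S$ be the Euler genus of $S$. By Fact~\ref{fact:genus}, $\sum_Sg_S=g$ in both cases.

\begin{lemma}\label{lem:edges}
Let $S$ be a proper segment with $q$ levels of size $2$.
\begin{enumerate}
\item[(a)] We have $m(S)\le3n(S)-6-q+3g_S$.
\item[(b)] If $g_S=0$ and three consecutive levels of $S$ have sizes $1,3,2$ or $2,3,1$, then some vertex of the middle one has degree at most $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Case 1:} $G$ has no subdivision of $K_5$.

We first show that if $V_j=\{u,v\}$ and $n_{j-1}\ge3$, then $G_{[j,D]}$ contains a $u$-$v$ path. If not, one of the two vertices, say $v$, lies in a component $C$ of $G_{[j,D]}$ containing neither $u$ nor $t$. Every edge leaving $C$ ends in $V_{j-1}$, so moving all of $C$ into $V_{j-1}$ gives another level decomposition. Only $V_{j-1}$ grows, and $V_j$ now has size $1$. This contradicts the choice of the decomposition. Symmetrically, if $n_i=2$ and $n_{i+1}\ge3$, then the two vertices of $V_i$ are joined by a path in $G_{[0,i]}$.

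The levels of size $2$ cut $S$ into $q+1$ pieces $H=G_{[i,j]}$, where $n_i,n_j\le2$ and all levels in between have size at least $3$. Form $H^+$ from $H$ by making $V_i$ and $V_j$ cliques. Then
\begin{equation}\label{eq:piece}
m(H^+)\le3n(H)-6.
\end{equation}
For $j=i+1$ this is trivial, since $n(H)\in\{3,4\}$. For $j>i+1$, the paths found above show that $G$ contains a subdivision of $H^+$, so Fact~\ref{fact:mader} applies to $H^+$. Consecutive graphs $H^+$ share two vertices and one edge. Hence
\[
m(S)\le3(n(S)+2q)-6(q+1)-q=3n(S)-6-q.
\]
If (b) failed, the three levels would form a piece with $n(H)=6$ and $m(H^+)=13$, contrary to~\eqref{eq:piece}.

\textbf{Case 2:} $G$ has a subdivision of $K_5$, so $g_S$ is the Euler genus of $S$.

Take a cellular embedding of $S$ in a surface of Euler genus $g_S$ (see~\cite{MT}). Every facial walk $F$ has length $|F|\ge3$, and Euler's formula gives
\[
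m(S)=3n(S)-6+3g_S-\sum_F(|F|-3).
\]
Let $V_l$ be a level of $S$ of size $2$, and let $u\in V_l$ lie on a shortest $s$-$t$ path. Then $u$ has neighbours in both $V_{l-1}$ and $V_{l+1}$, and at most one other neighbour. So in the cyclic order around $u$, some edge to $V_{l-1}$ is next to an edge to $V_{l+1}$. Assign $V_l$ to the face between these two edges.

A face $F$ that is assigned $k\ge1$ levels visits two levels whose indices differ by at least $k+1$. Thus $|F|\ge2k+2$, and $|F|-3\ge k$. Summing over the faces gives (a). If (b) failed, the three levels would contain $K_{3,3}$, although $S$ is planar.
\end{proof}

\subsection{Charges}

For a positive integer $d$ we have
\[
\frac{30}d=11-d+b(d),\qquad\text{where } b(d):=\frac{(d-5)(d-6)}d\ge0 .
\]
The first values are $b(1)=20$, $b(2)=6$, $b(3)=2$ and $b(4)=\frac12$. Give each joint $z$ the charge $b(d(z))$, and give each segment $S=G_{[i,j]}$ the charge
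\[
\sigma(S):=\sum_{i<l<j}(11n_l-12)-2m(S)-1+B(S)+6g_S,
\]
where $B(S)$ is the sum of $b(d(v))$ over the interior vertices $v$ of $S$. A link has charge $-3$.

Let $\Sigma$ be the total charge of all joints and segments. We have $30r=11n-2m+\sum_vb(d(v))$, and the joints outnumber the segments by one. Therefore
\begin{equation}\label{eq:identity}
30r+6g=12D+11+\Sigma .
\end{equation}

For a proper segment, let $T(S)$ be the sum of $5n_l-12$ over its levels of size at least $3$. A level of size $3$ adds $3$ to $T$, and a larger level adds at least $8$. So $T\in\{0,3,6\}$ or $T\ge8$. We will often use the following consequences for the widths. If $T=0$, both widths are at most $2$. If $T\le6$, both are at most $3$. If $T=3$ and the type is not $(3)$, at least one of them is at most $2$.

\begin{lemma}\label{lem:charge}
Every proper segment has $\sigma\ge T-1+B$ and $\sigma\ge1$. Type $(2)$ has $\sigma\ge3$, and type $(3)$ has $\sigma\ge\frac72$.
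\end{lemma}
\begin{proof}
Lemma~\ref{lem:edges}(a) says that $m(S)\le3\sum n_l-q+3g_S$, where the sum is over the interior levels. Hence
\[
\sigma\ge\sum(5n_l-12)+2q-1+B=T-1+B.
\]
If $T>0$, this is at least $2$. In type $(3)$ all three interior vertices have degree at most $4$, so $B\ge\frac32$. In type $(2)$ both interior vertices have degree at most $3$, so $B\ge4$. In any other type with $T=0$, the four vertices of the first and last interior levels have degree at most $4$, so $B\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aux}]
For a segment $S=G_{[i,j]}$, put $\ell=j-i$ and $\nu=\sum_{i<l<j}(n_l-2)-1$. Summing over all segments gives $\sum\ell=D$ and $\sum\nu=n-1-2D$. Note that $\nu=-1$ for links and when $T=0$, while $\nu\ge0$ when $T>0$.

Every segment has $\sigma\ge3\nu$. For a link this is an equality. For a proper segment it follows from Lemma~\ref{lem:charge}, as $5k-12\ge3(k-2)$ for $k\ge3$. Now~\eqref{eq:identity} gives $30r+6g\ge6D+3n+8$, which yields the third bound.

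For the other two bounds we replace $\sigma$ by a modified charge $\omega$, under which each link has charge $-2c$ with $c\in\{2,3\}$. We will show that the total charge is then nonnegative. Each link takes $c$ from each of its ends. A joint lying only on links has degree at most $2$ and charge at least $6$, so it can pay. A joint shared by a link and a proper segment, in which it has width $a$, has charge $b(a+1)$. Its \emph{shortfall} is at most $c-2$ if $a\le2$, at most $c-\frac12$ if $a=3$, and at most $c$ always. It remains to check that each proper segment can cover the shortfalls at its two ends.

\textbf{Second bound.} Take $\omega=\sigma+\nu$, so $c=2$. Lemma~\ref{lem:charge} gives the following table.
\[
\begin{array}{l|cccc}
 & T=0 & \text{type }(3) & T=3,\text{ other types} & T\ge6\\ \hline
\omega\text{ is at least} & 0 & 7/2 & 2 & 5\\
\text{total shortfall is at most} & 0 & 3 & 3/2 & 4
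\end{array}
\]
So $\Sigma+(n-1-2D)\ge0$, and~\eqref{eq:identity} gives $30r+6g\ge14D-n+12$.

\textbf{First bound.} Take $\omega=\sigma+5\nu+2\ell$, so $c=3$. If $T=0$, the total shortfall is at most $2$, while $\omega\ge3-5+4=2$ for type $(2)$ and $\omega\ge1-5+6=2$ for longer types. If $T>0$, the total shortfall is at most $6$, while $\omega\ge2+0+4=6$. So $\Sigma+5(n-1-2D)+2D\ge0$, and~\eqref{eq:identity} gives $30r+6g\ge20D-5n+16$.
\end{proof}

\section{Proof that $r\ge\frac25D+\frac7{10}-\varepsilon_D-\frac g5$}\label{sec:exact}

We keep the charges $\sigma$ of the previous section, but now we must also keep track of the surplus near $s$ and $t$. The plan is as follows.
\begin{itemize}
\item By~\eqref{eq:identity}, we have to show $\Sigma\ge10-30\varepsilon_D$. That is, we need $\Sigma\ge\frac{15}2$ for $D=2$, $\Sigma\ge9$ for $D\in\{3,5\}$, and $\Sigma\ge10$ otherwise.
\item We improve Lemma~\ref{lem:charge} for two special types. We deduce that each of $s$ and $t$, together with its segment, has charge at least $5$.
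\item This settles graphs with a single segment, where the exceptions $D=2,3$ arise.
\item When there are several segments, we discharge to the links. Only one configuration can then have total charge below $10$, and it has $D=5$.
\end{itemize}

\subsection{Preliminaries}

By symmetry, the type of a segment may be read from either end.

\begin{claim}\label{claim:special}
Suppose that, read from an end $z$ of width $3$, the segment $S$ has type $(3,2,\dots,2)$ or $(3,2,\dots,2,3)$, with $q\ge1$ twos. Then $\sigma\ge T$.
\end{claim}
\begin{proof}
First let $g_S\ge1$. Counting all pairs in equal or consecutive levels gives $m(S)\le10+5q$ for the first type and $m(S)\le20+5q$ for the second. In both cases $m(S)\le(3n(S)-6-q)+2$. The calculation in Lemma~\ref{lem:charge} now gives $\sigma\ge T-1-4+6g_S>T$.

Now let $g_S=0$. It suffices to find two interior vertices of degree at most $4$, since then $B\ge1$. For the second type, Lemma~\ref{lem:edges}(b) gives one in each level of size $3$. For the first type with $q\ge2$, take the two vertices of the last interior level.

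In type $(3,2)$, every interior vertex has only five possible neighbours. Lemma~\ref{lem:edges}(b) gives a vertex $v$ in the level of size $3$ that is not adjacent to one of its possible neighbours, say $w$. As $z$ has width $3$, we have $w\ne z$. So $v$ and $w$ are both interior, and both have degree at most $4$.
\end{proof}

\begin{claim}\label{claim:end}
Let the ends of a proper segment have widths $a$ and $a'$. Then $\sigma+b(a)\ge5$. If $a'\ge3$ and the type is not $(3)$, then $\sigma+b(a)\ge7$.
\end{claim}
\begin{proof}
We use Lemma~\ref{lem:charge}. If $T\ge8$, then $\sigma\ge7$. If $a\le2$, then $\sigma+b(a)\ge1+6=7$. So we may assume $T\in\{3,6\}$ and $a=3$, whence $b(a)=2$. If $T=6$, then $\sigma+b(a)\ge5+2=7$. If $T=3$, the type read from the end of width $a$ is $(3)$ or $(3,2,\dots,2)$. In the former case $\sigma\ge\frac72$. In the latter case $a'\le2$, and $\sigma\ge3$ by Claim~\ref{claim:special}.
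\end{proof}

\subsection{The Case of One Segment}

\begin{proposition}\label{prop:one}
If $G$ is a single segment, then $\Sigma\ge10-30\varepsilon_D$.
\end{proposition}
\begin{proof}
The segment is proper because $D\ge2$, and $\Sigma=\sigma+b(a)+b(a')$ with $a=d(s)$ and $a'=d(t)$. If either width is at most $2$, Claim~\ref{claim:end} applied to the other end gives $\Sigma\ge5+6$. So assume $a,a'\ge3$.

\textbf{Case} $D=2$. If $n_1=3$, then $\Sigma\ge\frac72+2+2=\frac{15}2$. If $n_1=4$, then $\Sigma\ge7+\frac12+\frac12$. If $n_1\ge5$, then $\Sigma\ge12$.

\textbf{Case} $D\ge3$. The levels $V_1$ and $V_{D-1}$ are distinct and have size at least $3$. If one of them has size at least $4$, then $\Sigma\ge T-1\ge10$. Otherwise $a=a'=3$, and $\Sigma=\sigma+4\ge T+3\ge9$. This is enough if $D=3$ or $T>6$. If $D\ge4$ and $T=6$, the type is $(3,2,\dots,2,3)$, and Claim~\ref{claim:special} gives $\Sigma\ge6+4=10$.
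\end{proof}

\subsection{The Case of Several Segments}

Suppose now that $G$ has at least two segments. We move charge in two steps. First, each link takes $\frac32$ from each of its ends, which brings its charge to $0$. Second, each joint lying on exactly one proper segment passes its remaining charge, even if negative, to that segment.

The other joints finish with nonnegative charge. In particular, a joint between two links keeps $3$, and if $s$ or $t$ lies on a link then it keeps $\frac{37}2$.

From an end of width $a$, a proper segment receives $b(a)$ if that end is $s$ or $t$, and nothing if that end is shared with another proper segment. Otherwise the end lies on a link, and we call it \emph{linked}. From a linked end the segment receives $b(a+1)-\frac32$. This amount is at least $\frac12$ if $a\le2$, equal to $-1$ if $a=3$, and at least $-\frac32$ always. Let $\sigma^*$ denote the final charge of a proper segment.

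\begin{claim}\label{claim:final}
Let $S$ be a proper segment.
\begin{enumerate}
\item[(a)] If $S$ contains neither $s$ nor $t$, then $\sigma^*\ge1$.
\item[(b)] If one end is $s$ or $t$ and the other is not linked, then $\sigma^*\ge5$.
\item[(c)] If one end is $s$ or $t$ and the other is linked, then $\sigma^*\ge\frac92$ for type $(3)$, and $\sigma^*\ge\frac{11}2$ for all other types.
\end{enumerate}
\end{claim}
\begin{proof}
(a) If $T=0$, then $\sigma^*\ge\sigma\ge1$. Type $(3)$ has $\sigma^*\ge\frac72-2$. The other types with $T=3$ have $\sigma^*\ge2-1$. If $T\ge6$, then $\sigma^*\ge5-3$.

(b) This is the first assertion of Claim~\ref{claim:end}.

(c) Type $(3)$ has $\sigma^*\ge\frac72+2-1$. For the other types, let $a'$ be the width of the linked end. Claim~\ref{claim:end} gives $\sigma^*\ge5+\frac12$ if $a'\le2$, and $\sigma^*\ge7-\frac32$ if $a'\ge3$.
\end{proof}

\begin{proposition}\label{prop:many}
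If $G$ has at least two segments, then $\Sigma\ge10-30\varepsilon_D$.
\end{proposition}
\begin{proof}
All final charges are nonnegative. If $s$ or $t$ lies on a link, then $\Sigma\ge\frac{37}2$. So assume that the first and last segments are proper, and apply Claim~\ref{claim:final}.

If there are no other segments, then $\Sigma\ge5+5$. If there is another proper segment, or a joint between two links, then $\Sigma\ge\frac92+\frac92+1$. In the remaining case, $G$ consists of two proper segments and one link between them. Then $\Sigma\ge\frac92+\frac{11}2$, unless both have type $(3)$. If both do, then $D=5$ and $\Sigma\ge9$.
\end{proof}

Propositions~\ref{prop:one} and~\ref{prop:many}, together with the examples in Section~\ref{sec:initial}, prove Theorem~\ref{thm:main}.

\section{Proof of the Bound for Excluded Clique Minors}\label{sec:minor}

Both upper bounds in Theorem~\ref{thm:minor} come from a single bound in terms of $n/r$, the harmonic mean of the degrees. Logarithms are natural.

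\begin{theorem}\label{thm:harmonic}
Let $x\ge1$ and $\lambda\ge2$. Every connected graph with $n\le xr$ satisfies
\[
\frac Dr\ \le\ 8\lambda+8+\frac{2(1+2/\lambda)\log x+2}{\log\lambda}.
\]
\end{theorem}

\begin{proof}
Since $r>1$, we may assume $D\ge2$. Take a level decomposition and put $n_{-1}=n_{D+1}=0$. As in~\cite{EPS,DSB}, the starting point is that each vertex of $V_i$ has degree at most $n_{i-1}+n_i+n_{i+1}$.

For $0\le i\le D+1$, \emph{step} $i$ goes from level $i-1$ to level $i$. It is a \emph{rise} if $n_i>\lambda n_{i-1}$, a \emph{fall} if $n_{i-1}>\lambda n_i$, and \emph{flat} otherwise. An interval $[i,j]$ of levels, with $0\le i\le j\le D$, is a \emph{summit} if step $i$ is a rise, step $j+1$ is a fall, and all steps in between are flat. A \emph{valley} is defined in the same way with rises and falls exchanged. Step $0$ is a rise and step $D+1$ is a fall. So for some $p\ge1$ there are $p$ summits and $p-1$ valleys, and they are disjoint and alternate.

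\textbf{Summits.} If a summit contains $N$ vertices in all, each of them has degree at most $(1+2/\lambda)N$. Thus the summit contributes at least $(1+2/\lambda)^{-1}$ to $r$, and
\begin{equation}\label{eq:summits}
p\le(1+2/\lambda)\,r\le2r.
\end{equation}

\textbf{Flat steps.} Let $f$ be the number of flat steps. Call level $i$ \emph{heavy} if step $i$ is not a fall and step $i+1$ is not a rise. A heavy level contributes at least $1/(2\lambda+1)$ to $r$, so there are at most $(2\lambda+1)r$ heavy levels. If step $i$ is flat and neither of the levels $i-1$ and $i$ is heavy, then $[i-1,i]$ is a valley. Therefore
\begin{equation}\label{eq:flat}
f\le2(2\lambda+1)r+p\le(4\lambda+4)r.
\end{equation}

\textbf{Rises and falls.} Mark one level in each summit and one in each valley. Let $N_1,\dots,N_p$ be the sizes of the marked levels in the summits. The marks cut the steps $1,\dots,D$ into $2p$ stretches, possibly empty, one on each side of each marked summit level.

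The stretch leading up to the $k$th summit contains no fall. If it has $u$ rises and $f'$ flat steps, then $N_k\ge\lambda^{u-f'}$, that is, $u\le f'+\log N_k/\log\lambda$. The same reasoning bounds the number of falls in the stretch leading down from that summit. Summing over all stretches,
\[
D\le2f+\frac2{\log\lambda}\sum_{k=1}^p\log N_k .
\]
Finally, $\log N_k\le\log x+N_k/x$ and $\sum_kN_k\le n\le xr$, so $\sum_k\log N_k\le p\log x+r$. The theorem now follows from~\eqref{eq:summits} and~\eqref{eq:flat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
For large $x$, take $\lambda=\log x/(\log\log x)^2$ in Theorem~\ref{thm:harmonic}. This gives
\[
D\le(2+o(1))\,r\,\frac{\log x}{\log\log x}\qquad\text{whenever } n\le xr,
\]
where the $o(1)$ depends only on $x$. Since $r>1$, we may always take $x=n$. By the theorem of Kostochka~\cite{Kostochka} and Thomason~\cite{Thomason}, a $K_h$-minor-free graph has average degree at most $Ch\sqrt{\log h}$, where $C$ is an absolute constant. The arithmetic-harmonic mean inequality gives $n/r\le2m/n$, so for these graphs we may take $x=Ch\sqrt{\log h}$. Then $\log x=(1+o(1))\log h$, and both upper bounds follow.

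For tightness we use a construction in the spirit of the lower bound of~\cite{EPS}. Let $k=\lceil\log h\rceil$, and let $j$ be the largest integer with $2k^j<h$. Then $j=(1+o(1))\log h/\log\log h$, and in particular $j=o(k)$. Consider the graph $Q$ whose level sizes are $p$ periods of
\[
1,\ k,\ \dots,\ k^{j-1},\ k^j,\ k^{j-1},\ \dots,\ k,
\]
followed by a final $1$. It has no $K_h$ minor, and its diameter is $2jp$. Each of the $p$ largest levels contributes at most $1$ to $r$. Every other level is completely joined to a level $k$ times its size, so it contributes at most $1/k$. Hence $r\le p(1+2j/k)$, and
\[
\frac Dr\ge\frac{2j}{1+2j/k}=(2+o(1))\frac{\log h}{\log\log h}.
\]
For any fixed $p$ these graphs have $\log n=(1+o(1))\log h$, so they also show that the bound in terms of $n$ is tight.
\end{proof}

\section{Conclusion}

Our exact bound rests on two things: a linear estimate for $1/d$ that is exact at $d=5$ and $d=6$, and an edge bound that improves by one for each level of size two. An estimate that is exact at other degrees might give the exact ratio $D/r$ for further minor-closed classes. The next case is that of $K_6$-minor-free graphs, where we do not know whether $\frac{80}{31}$ can be exceeded. A separate problem is to find the best coefficient of $g$ in Theorem~\ref{thm:main}, which lies between $\frac1{20}$ and $\frac15$.

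\end{document}
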